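\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[The Krull dimension of $\Ainf$]{A short proof that $\Ainf$ has uncountable Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a perfect valuation ring of characteristic $p$ with a non-discrete valuation of rank one. We give a short proof of Du's theorem that $\Ainf=W_{\mathcal{O}_E}(R)$ contains a chain of continuum many prime ideals. The proof uses only $\pi$-expansions and an ultrafilter, and it is the same in equal and mixed characteristic.
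\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal{O}_E$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $\F_q$. Let $R$ be a perfect $\F_q$-algebra which is a valuation ring, with a non-discrete rank one valuation $v\colon R\to[0,\infty]$. Write $\Ainf=W_{\mathcal{O}_E}(R)$ for its ring of $\mathcal{O}_E$-Witt vectors \cite[Sect.~1.2]{FF}. We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{Du}}]\label{thm:main}
The ring $\Ainf$ contains a chain of $2^{\aleph_0}$ distinct prime ideals. Thus its Krull dimension is at least $2^{\aleph_0}$.
\end{theorem}

In equal characteristic, $\Ainf$ is the power series ring $R[\![\pi]\!]$. Arnold \cite{Arn} showed that this ring has infinite dimension, and Kang--Park \cite{KP} obtained the bound $2^{\aleph_0}$, later raised to $2^{\aleph_1}$ \cite{LoLu,TK}. In mixed characteristic, infinite dimensionality is due to Lang--Ludwig \cite{LL} and Theorem~\ref{thm:main} to Du. The proof in \cite{Du} constructs infinite products with prescribed orders of vanishing at a sequence of untilts. Defining and computing these orders requires the rings $\mathbf{B}^+_{\mathrm{dR}}$, Newton polygons, and the factorization theory of Fargues--Fontaine. A criterion of Kang--Park then turns a chain of ideals into a chain of primes. An earlier version of \cite{Du}, since replaced, studied the asymptotics of Gauss valuations through Legendre transforms of Newton polygons. That approach is described, and adapted to perfectoid Tate algebras, by Garzella \cite{Gar}.

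We also use Gauss valuations, but only a very sparse sequence $w_1,w_2,\dots$ of them. Sparseness lets us prescribe all the values $w_n(g)$ exactly, by writing down a $\pi$-expansion $g$ with one term for each $n$. The primes are then given by the formula
\[
\pp_r=\Bigl\{f\in\Ainf \Bigm| \lim_{\UU} w_n(f)/n^r=\infty\Bigr\},\qquad 1<r<2,
\]
where $\UU$ is a non-principal ultrafilter. No zeros, infinite products or Newton polygons are needed, and neither is the Kang--Park criterion. The idea of obtaining primes from growth rates along an ultrafilter goes back to Henriksen's work on entire functions \cite{Hen}, and Kapovich \cite{Kap} formulated it for rings with a suitable sequence of valuations. Series whose coefficients have rapidly decreasing valuations already serve as test elements in \cite{LL}. What we add is the exact interpolation in Lemma~\ref{lem:g}, which lets the ultrafilter argument be applied directly to $\Ainf$.

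Section~\ref{sec:gauss} recalls the Gauss valuations, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:longer} is a supplement, showing that the same construction gives longer chains. By a \emph{valuation} on a commutative ring $A$ we mean a map $w\colon A\to[0,\infty]$ such that $w(0)=\infty$, $w(1)=0$, and
\[
w(fg)=w(f)+w(g),\qquad w(f+g)\geq\min\{w(f),w(g)\}.
\]
Recall that a sequence in the compact space $[0,\infty]$ has a unique limit along any ultrafilter $\UU$ on the positive integers. If $\UU$ is non-principal, this agrees with the ordinary limit whenever the latter exists. All our primes come from the following observation.

\begin{lemma}\label{lem:prime}
Let $w_1,w_2,\dots$ be valuations on $A$, and let $c_1,c_2,\dots$ be positive real numbers. Then $\{f\in A\mid \lim_{\UU}w_n(f)/c_n=\infty\}$ is a prime ideal.
\end{lemma}

\begin{proof}
Addition and minimum are continuous on $[0,\infty]$, and limits preserve weak inequalities. Hence $w=\lim_{\UU}w_n/c_n$ is a valuation. The axioms of a valuation show at once that $w^{-1}(\infty)$ is a prime ideal.
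\end{proof}

\begin{remark}
We do not assume that $R$ is complete. Perfectness is used only for the existence of $\pi$-expansions, so the proof also applies to $V[\![X]\!]$ for any non-discrete rank one valuation ring $V$, with $\pi=X$ and $[a]=a$.
\end{remark}

\section{The ring \texorpdfstring{$\Ainf$}{Ainf} and its Gauss valuations}\label{sec:gauss}

We use the following basic description of $\Ainf$ from \cite[Sect.~1.2]{FF}. It is $\pi$-adically complete and $\pi$-torsion free, $\Ainf/(\pi)=R$, and reduction modulo $\pi$ has a multiplicative section $a\mapsto[a]$ with $[0]=0$ and $[1]=1$. Consequently each $f\in\Ainf$ has a unique \emph{$\pi$-expansion} $f=\sum_{i\geq0}[a_i]\pi^i$, and every sequence $(a_i)$ in $R$ occurs. For a real number $s>0$, put
\[
v_s(f)=\min_{i\geq0}\,\{v(a_i)+is\}.
\]
The minimum exists because $is\to\infty$. The next fact is standard \cite[Sect.~1.4]{FF}, and is also part of the background of \cite{Du}. We include a proof so that nothing beyond the description above is assumed.

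\begin{proposition}\label{prop:gauss}
For each $s>0$, the map $v_s$ is a valuation on $\Ainf$.
\end{proposition}

\begin{proof}
Clearly $v_s(0)=\infty$ and $v_s(1)=0$. For $\gamma\in\RR$, let $J_\gamma$ be the ideal generated by all $[a]\pi^i$ with $v(a)+is\geq\gamma$. We claim that
\[
J_\gamma=\{f\mid v_s(f)\geq\gamma\}.
\]
If $v_s(f)\geq\gamma$, then $J_\gamma$ contains every term of $f$ and a power of $\pi$, so it contains $f$. Conversely, let $f=\sum[a_i]\pi^i\in J_\gamma$. Among finitely many elements of $R$, one divides all the others. Hence $f\in[c]h+\pi J_{\gamma-s}$ for some $h\in\Ainf$ and some $c\in R$ with $v(c)\geq\gamma$. Writing $h=[h_0]+\pi h'$ gives $f\in[ch_0]+\pi J_{\gamma-s}$. Thus $v(a_0)\geq\gamma$ and $\sum[a_{i+1}]\pi^i\in J_{\gamma-s}$. Iterating gives $v(a_i)\geq\gamma-is$ for all $i$, as claimed.

Since the $J_\gamma$ are ideals and $J_\gamma J_\delta\subseteq J_{\gamma+\delta}$, we obtain
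\[
v_s(f\pm g)\geq\min\{v_s(f),v_s(g)\},\qquad v_s(fg)\geq v_s(f)+v_s(g).
\]
Now let $f,g\neq0$. Let $[a]\pi^i$ and $[b]\pi^j$ be the first terms of their expansions at which the minima are attained, and let $f^*$ and $g^*$ be the tails beginning with these terms. Then $v_s(f-f^*)>v_s(f)=v_s(f^*)$, and likewise for $g$. From $fg-f^*g^*=(f-f^*)g+f^*(g-g^*)$ we get
\[
v_s(fg-f^*g^*)>v_s(f)+v_s(g).
\]
The expansion of $f^*g^*$ begins with $[ab]\pi^{i+j}$, so $v_s(f^*g^*)\leq v_s(f)+v_s(g)$. These two inequalities force $v_s(fg)\leq v_s(f)+v_s(g)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We will construct valuations $w_n$ on $\Ainf$ and elements $g_r\in\Ainf$ such that
\begin{equation}\label{eq:values}
w_n(g_r)=\lfloor n^r\rfloor\qquad\text{for all } n\geq1 \text{ and } r\in(1,2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming \eqref{eq:values}]
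Fix a non-principal ultrafilter $\UU$ on the positive integers. By Lemma~\ref{lem:prime}, each
\[
\pp_r=\Bigl\{f\in\Ainf \Bigm| \lim_{\UU} w_n(f)/n^r=\infty\Bigr\}
\]
is a prime ideal. Let $1<r<t<2$. Then $\pp_t\subseteq\pp_r$ because $n^r\leq n^t$. Moreover $g_t\in\pp_r\setminus\pp_t$, because $\lfloor n^t\rfloor/n^r\to\infty$ while $\lfloor n^t\rfloor/n^t\to1$. So $\{\pp_r\}_{r\in(1,2)}$ is a chain of distinct primes.
\end{proof}

\medskip
\noindent
\textbf{Construction of $w_n$.}
As $v$ is non-discrete, it takes arbitrarily small positive values. Choose nonzero $b_1,b_2,\ldots\in R$ whose valuations $s_n=v(b_n)$ are positive and satisfy
\[
s_{n-1}\geq(n+1)!\,s_n\qquad(n\geq2).
\]
Put $w_n=v_{s_n}/s_n$. This is a valuation by Proposition~\ref{prop:gauss}.

\medskip
\noindent
\textbf{Construction of $g_r$.}
For $r\in(1,2)$, put
\[
g_r=\sum_{m\geq1}[b_m]\,\pi^{\lfloor m^r\rfloor-1}.
\]
Since $(n+1)^r\geq n^r+1$ and $n^r\leq n^2\leq(n+1)!$, the next lemma applies to $e_n=\lfloor n^r\rfloor$. It gives \eqref{eq:values} and so completes the proof of Theorem~\ref{thm:main}.

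\begin{lemma}\label{lem:g}
Let $e_1<e_2<\cdots$ be positive integers with $e_n\leq(n+1)!$. Then $g=\sum_{m\geq1}[b_m]\pi^{e_m-1}$ satisfies $w_n(g)=e_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
The exponents are distinct, so the given series is the $\pi$-expansion of $g$. Therefore
\[
w_n(g)=\min_{m\geq1}\,\{(e_m-1)+s_m/s_n\}.
\]
The term with $m=n$ equals $e_n$. For $m>n$ we have $e_m-1\geq e_n$, and for $m<n$ we have $s_m/s_n\geq(n+1)!\geq e_n$.
\end{proof}

\section{Longer chains}\label{sec:longer}

Any non-principal ultrafilter sufficed above. With a suitably chosen one, the same two lemmas give a stronger statement.

\begin{proposition}\label{prop:all}
Every chain $\mathcal{C}$ of subsets of $\RR$ is order-isomorphic to a chain of prime ideals of $\Ainf$.
\end{proposition}

\begin{proof}
After applying a bijection $\RR\to(0,\infty)$, we may assume $\RR\notin\mathcal{C}$. Write $x\prec y$ if some member of $\mathcal{C}$ contains $y$ but not $x$. Since $\mathcal{C}$ is a chain, this is a strict partial order on $\RR$.

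Consider the right-continuous step functions $\RR\to\mathbb{Z}_{>0}$ with finitely many jumps, all at rational points. There are countably many. List them as $\phi_1,\phi_2,\dots$, inserting copies of the constant function $1$ so that $\phi_n\leq n$. Every map from a finite subset of $\RR$ to $\mathbb{Z}_{>0}$ is the restriction of some $\phi_n$. Since $n!\leq n!\,\phi_n(x)<(n+1)!$, Lemma~\ref{lem:g} gives, for each $x\in\RR$, an element $h_x\in\Ainf$ with $w_n(h_x)=n!\,\phi_n(x)$ for all $n$.

The sets
\[
\{n\mid \phi_n(y)\geq k\,\phi_n(x)\},\qquad x\prec y,\quad k\in\mathbb{Z}_{>0},
\]
have the finite intersection property. Indeed, given finitely many of them, let $F$ be the set of points involved and $K$ the largest $k$ involved. Any $n$ with $\phi_n(x)=K^{\#\{z\in F\,\mid\, z\prec x\}}$ for all $x\in F$ lies in their intersection. Let $\UU$ be an ultrafilter containing all the displayed sets, and put
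\[
\q_x=\Bigl\{f\in\Ainf\Bigm|\lim_{\UU}w_n(f)/w_n(h_x)=\infty\Bigr\}.
\]
These ideals are prime by Lemma~\ref{lem:prime}. They form a chain, since for any $x,y$ either $\phi_n(x)\leq\phi_n(y)$ or the reverse inequality holds on a set in $\UU$. Moreover $h_x\notin\q_x$, while $h_y\in\q_x$ whenever $x\prec y$.

For $C\in\mathcal{C}$, the ideal $\pp_C=\bigcap_{x\notin C}\q_x$ is the intersection of a nonempty chain of primes, so it is prime. It increases with $C$, and it contains $h_y$ exactly when $y\in C$. Thus $C\mapsto\pp_C$ is the required isomorphism.
\end{proof}

\begin{remark}
If $\lvert R\rvert\leq2^{\aleph_0}$, as for $R=\mathcal{O}_{\mathbb{C}_p}^\flat$, then $\lvert\Ainf\rvert=2^{\aleph_0}$. In that case Proposition~\ref{prop:all} accounts for every order type of a chain of primes in $\Ainf$.

For any $R$, the proposition gives a chain of more than $2^{\aleph_0}$ primes, by a classical construction (cf.\ \cite{Sie}). Let $\kappa$ be the least cardinal with $2^\kappa>2^{\aleph_0}$, so that $\aleph_1\leq\kappa\leq2^{\aleph_0}$, and order $\{0,1\}^\kappa$ lexicographically. The set $D$ of eventually zero sequences has cardinality $2^{\aleph_0}$. The sets $\{d\in D\mid d\leq x\}$, for $x\in\{0,1\}^\kappa$, form a chain of $2^\kappa$ distinct subsets of $D$.
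\end{remark}

\end{document}
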